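\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\title{The exact thresholds of torsional instability\\ in the fish-bone model of suspension bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the finite dimensional fish-bone systems for which Berchio and Gazzola found sufficient conditions for torsional stability, and we obtain conditions which are necessary and sufficient. In the 1-mode system the vertical mode is linearly stable if and only if its energy is less than a number $E_*\in(4.93,4.94)$; their bound was about $0.799$. For the nonlinear system it is orbitally stable if and only if its energy is at most $E_*$, even without the small angle approximation. We also find all the torsionally stable energies of both modes of the 2-modes system, and of the highest mode of every larger system. The highest mode always has exactly two intervals of stability.
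\end{abstract}

\section{Introduction}

The Tacoma Narrows Bridge withstood months of vertical oscillations and fell soon after they turned into torsional ones. Berchio-Gazzola \cite{BG} attributed this kind of transition to an internal resonance, which sets in when the structure holds enough energy. Their explanation leads to a quantitative problem:
$$\mbox{\bf for exactly which energies is a vertical oscillation stable?}\eqno{\mbox{\bf (Q)}}$$
They describe the deck as a \emph{fish-bone}: a hinged beam with displacement $y$, carrying rigid cross sections of length $2\ell$ which rotate by an angle $\theta$. In normalized units,
\begin{equation}\label{pde}
\left\{\begin{array}{l}
y_{tt}+y_{xxxx}+f(y+\ell\sin\theta)+f(y-\ell\sin\theta)=0\\
\ell\theta_{tt}-\ell\theta_{xx}+3\cos\theta\,\big(f(y+\ell\sin\theta)-f(y-\ell\sin\theta)\big)=0
\end{array}\right.\qquad(0<x<\pi),
\end{equation}
where $f(u)=u+u^3$ and $y=y_{xx}=\theta=0$ at the endpoints. They replace $\sin\theta$ by $\theta$ and $\cos\theta$ by $1$, project on $m$ Fourier modes, and linearize around a vertical mode of energy $E$. For $m=1$ they prove stability when $E\le235/294\approx0.799$, while their simulations locate the transition near $4.9$. For $m=2$ they prove stability of the first mode when $E\le13/24$ and of the second when $E\le5024/867\approx5.795$; see \cite[Theorems 3 and 4]{BG}.

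Later work has clarified the regimes of large and small energy. Marchionna-Panizzi \cite{MP1,MP3} gave conditions for instability of the fish-bone at large energies when $f$ is asymptotically linear. For cubic forces, large energies can be treated through the limit equation of Cazenave-Weissler \cite{CW}. The instability tongues at small energies, and their link with the Lam\'e equation, are studied in \cite{MP2}. Gasparetto-Gazzola \cite{GG} obtained sufficient conditions for the stability of Hill equations with squared Duffing coefficients from a criterion of Burdina. They also found the first tongue exactly, for a coupling constant which does not occur here. As for nonlinear stability, Ghisi-Gobbino \cite{GhGo} used KAM theory for modes of small energy of the Kirchhoff equation. Ortega's theorem \cite{O}, quoted in \cite{BG}, applies when the vertical motion is prescribed, so that the torsion does not act back on it. To our knowledge, {\bf (Q)} has remained open even for $m=1$.

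In Theorem \ref{t1} we show that the linearized 1-mode system changes stability exactly once, at an energy $E_*$ which solves an explicit equation. In Theorem \ref{t2} we remove both the linearization and the small angle approximation. The main step is to show that the twist of the Poincar\'e map never vanishes for $0<E\le E_*$. Theorems \ref{t3} and \ref{t4} deal with more modes. The proofs use no numerical integration.

The answer to {\bf (Q)} depends on the mode. For the first mode, with $m\le2$, a single threshold separates torsional stability from instability. The highest mode, with any $m\ge2$, loses stability, recovers it, and then loses it for good. We do not answer {\bf (Q)} for the lower modes when $m\ge3$, nor for \eqref{pde} itself.

\section{Finite dimensional systems and their stability}

Put $z=\ell\theta$ and make the small angle approximation. With $y=\sum_{j=1}^my_j(t)\sin jx$ and $z=\sum_{j=1}^mz_j(t)\sin jx$, the projection of \eqref{pde} is
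\begin{equation}\label{gal}
\left\{\begin{array}{l}
\ddot y_j+j^4y_j+\frac4\pi\int_0^\pi y(1+y^2+3z^2)\sin jx\,dx=0\\
\ddot z_j+j^2z_j+\frac{12}\pi\int_0^\pi z(1+3y^2+z^2)\sin jx\,dx=0
\end{array}\right.\qquad(j=1,\dots,m).
\end{equation}
Assume that $k=m$, or that $(m,k)=(2,1)$, and set $d=k^4+2$. Since $3k>m$, system \eqref{gal} has solutions whose only nonzero component is $y_k=\bar y$, where
\begin{equation}\label{duff}
\ddot{\bar y}+d\bar y+\tfrac32\bar y^3=0 .
\end{equation}
Such a solution is the \emph{$k$-th vertical mode}. Its amplitude $A=\|\bar y\|_\infty>0$ and its energy are related by $E=\frac d2A^2+\frac38A^4$. For $j\ne l$, the integral $\int_0^\pi\sin^2kx\,\sin jx\,\sin lx\,dx$ vanishes unless $|j\pm l|=2k$. Hence the linearized torsional equations are uncoupled:
\begin{equation}\label{hill}
\ddot\xi_j+\big(j^2+6+\tfrac34N_j\,\bar y(t)^2\big)\xi_j=0,\qquad N_k=18,\qquad N_j=12\ \mbox{ for }j\ne k .
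\end{equation}

\begin{definition}
The mode is {\bf torsionally stable} if all the solutions of \eqref{hill} are bounded. It is {\bf orbitally stable} if, for every neighborhood of its orbit in phase space, all the solutions of the nonlinear system which start close enough to the orbit stay in that neighborhood for all $t\ge0$.
\end{definition}

The first notion is the one used in \cite{BG}.

\section{The 1-mode system}

We first write down the equation of the threshold. For $0<\rho\le\frac73$ let
$$\alpha_n=(n+1)(n+2)(2n+3),\quad \beta_n=2(n+1)\big((n+1)^2-\rho\big),\quad\gamma_n=(2n+1)(n^2+n-18).$$
For $\eps>0$ and $n\ge4$, let $\tau_n$ be the value of the continued fraction obtained by iterating
\begin{equation}\label{cf}
\tau_n=\frac{\gamma_n}{\beta_n+\eps\alpha_n\tau_{n+1}} .
\end{equation}
Then put
\begin{equation}\label{F}
\begin{gathered}
r=\frac{42}{8(16-\rho)+180\,\eps\tau_4},\qquad g=\frac{9-\rho}{10}-\frac75\,\eps r,\\
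F_\rho(\eps)=\big(36\eps-(1-\rho)(4-\rho)\big)g+\frac{15}2(1-\rho)\eps .
\end{gathered}
\end{equation}
In Section \ref{s1} we prove

\begin{theorem}\label{t1}
The equation $F_{7/3}(E/6)=0$ has a unique positive solution $E_*$. This energy and the corresponding amplitude $A_*$ satisfy
$$4.93<E_*<4.94,\qquad 1.463<A_*<1.465 .$$
For $m=1$, the vertical mode is torsionally stable if and only if $E<E_*$. If $E>E_*$, then \eqref{hill} has exponentially growing solutions.
\end{theorem}

This agrees with the amplitude $1.46$ observed in \cite{BG}.

We turn to the nonlinear problem and drop the index $1$. For $m=1$, \eqref{gal} is the Hamiltonian system with energy
\begin{equation}\label{H}
H=\frac{\dot y^2}2+\frac32y^2+\frac38y^4+\frac{\dot z^2}6+\Big(\frac76+\frac94y^2\Big)z^2+U(y,z)\,z^4,
\end{equation}
where $U\equiv\frac38$. If \eqref{pde} is projected on $\sin x$ with no approximation of the trigonometric functions, the potential energy is
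$$\frac{y^2}2+\frac{z^2}6+\frac2\pi\int_0^\pi\Big(Y^2+Z^2+3Y^2Z^2+\frac{Y^4+Z^4}2\Big)dx,\qquad Y=y\sin x,\quad Z=\ell\sin\frac{z\sin x}\ell .$$
This gives \eqref{H} again, with $U(y,0)=\frac38-\frac{2+5y^2}{8\ell^2}$. The next statement, proved in Section \ref{s2}, therefore covers both systems and every width $\ell$.

\begin{theorem}\label{t2}
Let $U$ be real analytic and even in each variable, with $U(y,0)\le\frac38$. Then the vertical mode of the system with energy \eqref{H} is orbitally stable if and only if $E\le E_*$. For each $E>E_*$ there is $c>0$ such that some solutions starting arbitrarily close to the mode reach $|z|+|\dot z|\ge c$.
\end{theorem}

At $E=E_*$ the mode is thus orbitally stable, although the linearized equation has unbounded solutions.

\section{Systems with more modes}

The torsional threshold of the first mode does not change when $m=2$. On the other hand, Theorem \ref{t2} does not extend to this case, because energy may pass to the second \emph{vertical} mode. In Section \ref{s3} we prove

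\begin{theorem}\label{t3}
For $m=2$, the first vertical mode is torsionally stable if and only if $E<E_*$. However, it is orbitally unstable for all $E$ in a neighborhood of $\frac92$.
\end{theorem}

For the highest mode there are three thresholds. In Section \ref{s4} we prove

\begin{theorem}\label{t4}
Let $m\ge2$ and $d=m^4+2$. There exist $0<A_1<A_2<A_3$ such that the $m$-th vertical mode of \eqref{gal} is torsionally stable if and only if $A\in(0,A_1)\cup(A_2,A_3)$. Moreover,
$$A_2^2=\frac4{45}\Big(\sqrt{144d^2-924d+1176}-3d-21\Big).$$
For $m=2$ the three corresponding energies satisfy
$$8.25<E_1<8.27,\qquad E_2=\frac{442+64\sqrt{78}}9\approx111.9,\qquad 486<E_3<500,$$
and $E_1,E_3$ are the only positive solutions of $F_{5/9}(E/216)=0$.
\end{theorem}

For $m=2$ this gives $0.940<A_1<0.942$, in accordance with the simulations of \cite{BG}. The second interval of stability, roughly $3.01<A<5.1$, is not reported there.

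\section{Preliminaries on the Lam\'e equation}

Set
$$\sigma=\frac{3A^2}{4d},\qquad\kappa=\frac\sigma{1+2\sigma}\in\Big(0,\frac12\Big),\qquad\delta=1-2\kappa,\qquad\eps=\sigma(1+\sigma)=\frac{3E}{2d^2},$$
so that $\sigma=\kappa/\delta$ and $\eps=\kappa(1-\kappa)/\delta^2$. We use Jacobi functions of modulus $\sqrt\kappa$. Their quarter period $K$ is less than $2$, since it increases with $\kappa$ and equals $1.854\ldots$ at $\kappa=\frac12$. Up to a time shift, $\bar y=A\cn s$, where $s=\omega t$ and $\omega^2=d+\frac32A^2$.

A prime denotes $d/ds$. Let $\phi$ be the Jacobi amplitude of $s$, and let
$$w=\cn^2s=\cos^2\phi,\qquad D=\dn s=\phi'=\sqrt{1-\kappa+\kappa w}.$$
Then
\begin{equation}\label{w}
w'^2=\Phi(w):=4w(1-w)(1-\kappa+\kappa w),\qquad w''=2(1-\kappa)-4\delta w-6\kappa w^2 .
\end{equation}
With $\rho=(j^2+6)/d$ and $N=N_j$, \eqref{hill} becomes the Lam\'e equation
\begin{equation}\label{lame}
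u''+qu=0,\qquad q=\rho\delta+N\kappa w .
\end{equation}

Regard $\rho$ as the eigenvalue parameter in \eqref{lame} on $(0,K)$. Let $\mu_1,\mu_2,\mu_3$ be the first eigenvalues for the respective boundary conditions
$$u'(0)=u(K)=0,\qquad u(0)=u'(K)=0,\qquad u(0)=u(K)=0,$$
and let $\mu_0<\mu_4$ be the first two Neumann eigenvalues. We write $\mu_i^N$ to display $N$. These numbers are continuous in $\sigma$ and strictly decreasing in $N$, and $\mu_0<0$.

The coefficient $q$ is even and $2K$-periodic. We recall the classical theory of such equations \cite[Chapters I and II]{MW}. One has $\mu_0<\mu_1,\mu_2<\mu_3,\mu_4$, and all the other eigenvalues of the four problems are larger than these. Let $\Delta$ be the trace of the monodromy matrix over $[0,2K]$. For $0<\rho<\mu_4$ the following holds.
\begin{itemize}
\item[(a)] If $\rho<\min\{\mu_1,\mu_2\}$ or $\max\{\mu_1,\mu_2\}<\rho<\mu_3$, then $|\Delta|<2$ and \eqref{lame} is stable.
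\item[(b)] If $\mu_1\le\rho\le\mu_2$ and $\mu_1\neq\mu_2$, then \eqref{lame} is unstable.
\item[(c)] If $\rho\ge\mu_3$, then \eqref{lame} is unstable. If $\rho>\mu_3$, then $\Delta>2$.
\end{itemize}

The value $N=18$ lies between $3\cdot4$ and $4\cdot5$, for which the eigenfunctions are the classical Lam\'e polynomials. The following formulas are verified in the Appendix.

\begin{lemma}\label{poly}
For all $\sigma>0$ we have
$$\mu_1^{12}=5-\sqrt{16+60\eps},\qquad\mu_2^{12}=5+3\sigma-\sqrt{16+36\sigma+24\sigma^2},\qquad\mu_3^{12}=4<\mu_4^{12},$$
$$\mu_2^{20}=5-\sqrt{16+28\eps},\qquad\mu_3^{20}=10+5\sigma-\sqrt{36+108\sigma+88\sigma^2},\qquad\mu_4^{20}>\tfrac{40}{13}.$$
Consequently $\mu_1^{12}<\mu_2^{12}<1$, $\ \max\{\mu_1^{18},\mu_2^{18}\}<1$ and $\mu_4^{18}>3$.
\end{lemma}

Next we show that each eigenvalue crosses the level $\rho$ only once.

\begin{lemma}\label{cross}
Let $i\in\{1,2\}$ and $0<\rho\le\frac59$, or let $i=3$ and $0<\rho\le\frac73$. Then there is $\sigma_i=\sigma_i(\rho)>0$ such that $\mu_i^{18}-\rho$ has the sign of $\sigma_i-\sigma$. If $\rho\le\frac59$, then $\sigma_1<\sigma_2<\sigma_3$.
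\end{lemma}

\begin{proof}
In the variable $\phi$ the quadratic form of \eqref{lame} is defined on a fixed interval:
$$Q_\kappa(u)=\int_0^K(u'^2-qu^2)\,ds=\int_0^{\pi/2}\Big(Du_\phi^2-\frac{\rho+2\kappa(9w-\rho)}D\,u^2\Big)d\phi .$$
Suppose that $\mu_i\le\rho$ for some $\kappa$. The corresponding eigenfunction $u$ has $Q_\kappa(u)\le0$. The Poincar\'e constant is $\pi^2/(4K^2)>\frac59$ for $i=1,2$, and $\pi^2/K^2>\frac73$ for $i=3$. Thus $\int u'^2ds>\rho\int u^2ds$, which forces $\int(9w-\rho)u^2ds>0$.

Now take $\tilde\kappa\in(\kappa,\frac12)$ and keep $u$ fixed as a function of $\phi$. Since $D$ decreases with $\kappa$ and $q$ stays positive,
$$Q_{\tilde\kappa}(u)\le Q_\kappa(u)-2(\tilde\kappa-\kappa)\int_0^K(9w-\rho)u^2ds<0,$$
where the integral is computed at $\kappa$. Hence $\mu_i<\rho$ at every $\tilde\kappa>\kappa$.

As $\sigma\to0$ we have $\mu_1,\mu_2\to1$ and $\mu_3\to4$, so $\mu_i>\rho$ for small $\sigma$. For large $\sigma$ we have $\mu_i<\rho$. For $i=1,2$ this follows from $\mu_i^{18}<\mu_i^{12}\to-\infty$. For $i=3$, the function $v=\sn\cn\dn$ gives $Q_\kappa(v)=\int((4-\rho)\delta-6\kappa w)v^2ds$, which is negative for $\kappa$ near $\frac12$. This proves the first claim.

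At $\sigma=\sigma_2$ the positive eigenfunction $u$ of $\mu_2$ is strictly concave with $u'(K)=0$, hence increasing. Since $q$ is decreasing on $(0,K)$, we get $Q_\kappa(u(K-\cdot))<Q_\kappa(u)=0$. So $\mu_1<\rho$ there, that is, $\sigma_1<\sigma_2$. Finally, $\mu_2<\mu_3$ gives $\sigma_2<\sigma_3$.
\end{proof}

The products of two solutions of \eqref{lame} span the solution space of
\begin{equation}\label{third}
P'''+4qP'+2q'P=0 .
\end{equation}
We construct a periodic solution as a power series in $w$. This device goes back to Hermite and Lindemann \cite[\S19.5, \S23.7]{WW}, and continued fractions for Lam\'e eigenvalues were used by Ince \cite{I}.

\begin{lemma}\label{series}
Let $N=18$ and $0<\rho\le\frac73$. Define
$$c_0=\frac{F_\rho(\eps)}{108},\quad c_1=\frac{5\eps}8-\frac{4-\rho}{12}g,\quad c_2=-g,\quad c_3=-1,\quad c_4=-r,\quad c_{n+1}=-\tau_nc_n\quad(n\ge4).$$
Then $P(w)=\sum_{n\ge0}c_n(\sigma w)^n$ has radius of convergence larger than $1$, and $P(w(s))$ solves \eqref{third}. The function $F_\rho$ is continuous, and $F_\rho(\eps)=0$ implies $\rho\in\{\mu_1,\mu_3\}$.
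\end{lemma}

\begin{proof}
For $n\ge4$ the elements of \eqref{cf} are positive, and $\beta_n/\alpha_n,\gamma_n/\alpha_n\to1$. So the continued fraction converges by the Seidel-Stern criterion. Its value lies between any two consecutive convergents and is therefore continuous in $\eps$. Also $0<\tau_n<\gamma_n/\beta_n<1$.

The upper and lower limits $L,l$ of $\tau_n$ satisfy $L(1+\eps l)=1=l(1+\eps L)$. Hence $L=l=1/(1+\sigma)$, and the radius of convergence is $(1+\sigma)/\sigma$. By \eqref{w}, equation \eqref{third} reduces to
$$\Phi P_{www}+\tfrac32\Phi_wP_{ww}+\big(\tfrac12\Phi_{ww}+4q\big)P_w+36\kappa P=0 .$$
This amounts to $\eps\alpha_nc_{n+2}=\beta_nc_{n+1}+\gamma_nc_n$ for all $n\ge0$. For $n\ge4$ this relation is \eqref{cf}. For $n=3,2,1,0$ it is the definition of $r,g,c_1,c_0$ respectively.

If $c_0=0$, then $P(w(s))$ vanishes with its derivative at $s=K$. So it is a nonzero multiple of $u^2$, where $u$ solves \eqref{lame} and $u(K)=0$. Since it is even in $s$, we have $u(0)u'(0)=0$. As $\rho<\mu_4$, it follows that $\rho=\mu_1$ or $\rho=\mu_3$.
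\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s1}

Here $d=3$, $\rho=\frac73$, $N=18$ and $E=6\eps$. By Lemma \ref{poly}, $\max\{\mu_1,\mu_2\}<\rho<\mu_4$ for all $\sigma$. Let $\sigma_*=\sigma_3(\frac73)$. By Lemma \ref{cross}, (a) and (c), the mode is torsionally stable exactly when $\sigma<\sigma_*$, and $\Delta>2$ when $\sigma>\sigma_*$.

By Lemma \ref{series}, $F_{7/3}(E/6)$ can vanish only at $E_*=6\sigma_*(1+\sigma_*)$. The last table of the Appendix shows that it is positive at $E=4.93$ and negative at $E=4.94$. So it does vanish at $E_*$, and $4.93<E_*<4.94$. The bounds on $A_*$ follow from $A^2=2\sqrt{1+2E/3}-2$.\hfill$\Box$

\section{Proof of Theorem \ref{t2}}\label{s2}

We keep $d=3$, $\rho=\frac73$ and $N=18$. We first bound the quartic part of the Poincar\'e map by a weighted integral of $P^2$. Then we find the sign of this integral and apply the twist theorem.

\subsection{The Poincar\'e map}

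Let $e=\frac12\dot y^2+\frac32y^2+\frac38y^4$. Let $T(e)$ be the period of \eqref{duff} and let $(I(e),\varphi)$ be its action-angle variables, with $\varphi=0$ at $y=A(e)$. Recall that $I_e=T/2\pi$. With the momentum $p=\dot z/3$,
$$H=e+h+Uz^4,\qquad h=\tfrac32p^2+\big(\tfrac76+\tfrac94y(e,\varphi)^2\big)z^2 .$$
Near the mode we solve $H=E$ for $e$ and take $\varphi$ as time. Then $(z,p)$ follows the flow of the Hamiltonian $R=I(E)-I(e)$, which is analytic, even in $(z,p)$, and $\pi$-periodic in $\varphi$. Up to terms of order six in $(z,p)$ we have $E-e=h-hh_e+U(y,0)z^4$, and so $R=R_2+R_4$ with
$$R_2=\frac T{2\pi}\,h,\qquad R_4=\frac T{2\pi}\Big(U(y,0)z^4-hh_e-\frac{T_e}{2T}h^2\Big).$$
All coefficients are evaluated at $e=E$.

Let $\Pi_E$ be the flow map from $\varphi=0$ to $\varphi=\pi$. It preserves area, fixes the origin, and is analytic in $(z,p,E)$. Variation of constants gives
\begin{equation}\label{map}
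\Pi_E(z,p)=M\big(z+G_p,\ p-G_z\big)+O\big((|z|+|p|)^5\big).
\end{equation}
Here $M$ is the monodromy matrix of \eqref{lame} in these coordinates. The quartic form $G(z,p)$ is the integral $\int_0^\pi R_4\,d\varphi$ along the solution of the linearized equation which starts at $(z,p)$.

\begin{lemma}\label{quartic}
There is a quartic form $\Gamma(z,z')$ with $2K$-periodic coefficients such that, for every real solution $z(s)$ of \eqref{lame},
$$96\,\omega\,G\le-\int_0^{2K}W(w)\,z^4\,ds+\big[\Gamma(z,z')\big]_0^{2K},$$
where $W(w)=-W_0+W_1w+W_2w^2$ and
$$W_0=\frac{1432-2002\kappa+2326\kappa^2}{27},\qquad W_1=(1-2\kappa)(200-388\kappa),\qquad W_2=1692\kappa-1638\kappa^2 .$$
\end{lemma}

\begin{proof}
We write $\simeq$ for equality up to the derivative of a quartic form with periodic coefficients. We have $y=A(e)\cos\phi$ and $\dot\phi=\Omega(e,\phi)$, where $\Omega^2=3+\frac34A^2(1+\cos^2\phi)=\omega^2D^2$.

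Let $\chi=\phi_e/\Omega$, the derivative being taken at fixed $\varphi$. This function is $\pi$-periodic in $\varphi$, and $y_e=(A_e/A)y+\chi\dot y$. Differentiate the identity $\int_0^\phi d\phi/\Omega=\varphi T/2\pi$ first in $e$ and then in $t$. This gives $\dot\chi=\Omega_e/\Omega+T_e/T$, where $\Omega_e$ is taken at fixed $\phi$. Along linearized solutions $\dot h=\frac92y\dot yz^2$. Therefore
$$hh_e+\frac{T_e}{2T}h^2=\frac92\frac{A_e}Ay^2z^2h+\chi h\dot h+\frac{T_e}{2T}h^2\simeq\frac92\frac{A_e}Ay^2z^2h-\frac{\Omega_e}{2\Omega}h^2 .$$
Now $AA_e=\omega^{-2}$ and $\Omega_e/\Omega=3(1+w)/(4\omega^4D^2)$. Moreover $h=\omega^2S/6$, where $S=z'^2+qz^2$. So, up to boundary terms, $96\,\omega G$ is the integral over $(0,2K)$ of
\begin{equation}\label{integrand}
96\,U(y,0)z^4-72wz^2S+\frac{1+w}{D^2}S^2\ \le\ 36z^4-72wz^2S+2S^2 .
\end{equation}
The inequality holds because $2D^2-(1+w)=\delta(1-w)\ge0$.

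Let $v$ be any smooth $2K$-periodic function. Differentiating $zz'S-\frac14q'z^4$ and $vz^3z'-\frac14v'z^4$, we find
$$S^2\simeq2qz^2S+\tfrac14q''z^4,\qquad vz^2S\simeq\big(\tfrac43qv+\tfrac1{12}v''\big)z^4 .$$
Take $v=72w-4q$. The right hand side of \eqref{integrand} is then $\simeq-Wz^4$, where
$$W=\tfrac43q(72w-4q)+6w''-\tfrac56q''-36 .$$
Inserting $q=\frac73\delta+18\kappa w$ and \eqref{w} gives the stated coefficients.
\end{proof}

\subsection{The sign of the twist}

In this subsection $0<E\le E_*$. Hence $\eps<0.824$, $\sigma<0.54$ and $\kappa<0.26$. Let $P$ be as in Lemma \ref{series}. Since $W$ changes sign, we need to know the shape of $P$. Put
$$\lambda=\tfrac13\quad\mbox{if }\kappa\le\tfrac15,\qquad\lambda=\tfrac14\quad\mbox{if }\kappa>\tfrac15 .$$

\begin{lemma}\label{shape}
If $E<E_*$, then $P(w(s))=|\zeta(s)|^2$ for a complex Floquet solution $\zeta$ of \eqref{lame}. If $E=E_*$, then $P(w(s))=u(s)^2$ for a real $2K$-periodic solution with $u(0)=u(K)=0$. In both cases
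\begin{equation}\label{dec}
P(w)=P_0(1-w)+P_1w+w(1-w)\psi(w),
\end{equation}
where $\psi$ is positive and increasing on $[0,1]$, and $P_1\ge\lambda P_0\ge0$.
\end{lemma}

\begin{proof}
Let $a_n=c_n\sigma^n$. From \eqref{F} we get $0<r<0.385$, and then $g>0.2>r\sigma^2$. So $a_2,a_3,a_4$ are negative, and the signs alternate from $a_4$ on. Since $\tau_4,\tau_5<\frac13$ and $\tau_n<1$,
$$\frac{n-2}{n-3}\,\sigma\tau_n\le\frac{n+1}{n-2}\,\sigma\tau_n<1\qquad(n\ge4).$$
Thus, for $0\le w\le1$, the alternating series $\sum_{n\ge4}n(n-1)(n-2)a_nw^{n-3}$ and $\sum_{n\ge4}(n-3)a_n$ have terms of decreasing size.

The first series gives $P_{www}\le6a_3<0$, and hence $P_{ww}\le2a_2<0$, on $[0,1]$. Define $\psi$ by \eqref{dec} with $P_0=P(0)$ and $P_1=P(1)$. It is minus the second divided difference of $P$ at $0,1,w$, so it is positive and increasing. The second series gives
\begin{equation}\label{psi}
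2\psi(0)-\psi(1)=\sum_{n\ge2}(n-3)a_n\ge-a_2+a_4=\sigma^2(g-r\sigma^2)>0 .
\end{equation}

Let $E=E_*$. The proof of Lemma \ref{series} shows that $P(w(s))$ is a multiple of the square of the Dirichlet eigenfunction. That eigenfunction is odd about $0$ and $K$, hence $2K$-periodic. So $P_0=P_1=0$, and the multiple is positive by \eqref{dec}.

Let $E<E_*$. Since $|\Delta|<2$, the only $2K$-periodic solutions of \eqref{third} are the multiples of $|\zeta|^2$. By Section \ref{s1} we have $P_0=c_0>0$, so we may normalize $\zeta$ to have $P=|\zeta|^2$. In particular $P_1>0$. The quantity $\frac12PP''-\frac14P'^2+qP^2$ is constant by \eqref{third}. Equating its values at $w=0$ and $w=1$ gives
$$P_0\Big((1-\kappa)P_w(0)+\tfrac73\delta P_0\Big)=P_1\Big(-P_w(1)+\big(\tfrac73\delta+18\kappa\big)P_1\Big).$$
By \eqref{dec}, this reads
$$\Big[(1-\kappa)P_0\psi(0)-P_1\psi(1)\Big]+\Big[\frac{4-11\kappa}3P_0^2-\kappa P_0P_1-\frac{4+40\kappa}3P_1^2\Big]=0 .$$
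Suppose that $P_1<\lambda P_0$. The first bracket is positive by \eqref{psi}, because $1-\kappa>2\lambda$. The second exceeds $P_0^2$ times $\frac{4-11\kappa}3-\kappa\lambda-\frac{4+40\kappa}3\lambda^2$. For fixed $\lambda$ this factor decreases with $\kappa$. It equals $\frac4{45}$ at $(\kappa,\lambda)=(\frac15,\frac13)$ and $0.015$ at $(0.26,\frac14)$. So both brackets are positive, a contradiction.
\end{proof}

\begin{lemma}\label{sign}
If $0<E\le E_*$, then $\int_0^{2K}W(w)P(w)^2\,ds>0$.
\end{lemma}

\begin{proof}
The integral equals $2\int_0^{\pi/2}(W/D)P^2d\phi$. For $\kappa<0.26$ we have $W_1,W_2>0$ and
$$W_0\le53.1\,(1-0.9\kappa)\le53.1\sqrt{1-\kappa}\le53.1\,D .$$
Hence $W/D\ge V(w):=-53.1+W_1w+W_2w^2$, and $V$ is increasing on $[0,1]$.

The means of $w,w^2,w^3,w^4$ with respect to $d\phi$ are $\frac12,\frac38,\frac5{16},\frac{35}{128}$. From these we compute means with respect to $\nu(w)\,d\phi$ for three weights $\nu$:
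\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\nu$ & mean of $w$ & mean of $w^2$ & lower bound for the mean of $V$\\ \hline
$(1-\frac23w)^2$ & $5/18$ & $23/144$ & $2.4+51\kappa-47\kappa^2$\\
$(1-\frac34w)^2$ & $29/118$ & $123/944$ & $-4+26.8\kappa-23\kappa^2$\\
$w(1-w)^2$ & $3/8$ & $3/16$ & $2.4+51\kappa-47\kappa^2$\\ \hline
\end{tabular}
\end{center}
The first and third bounds are positive on $[0,0.26]$, and the second on $[0.2,0.26]$. Thus $\int V\nu_i\,d\phi>0$ for
$$\nu_1=(1-w+\lambda w)^2,\qquad\nu_2=w(1-w)^2 .$$
In particular, $V$ has a zero $w_0\in(0,1)$.

Let $L=P_0(1-w)+P_1w$. By \eqref{dec}, $P^2=b_1\nu_1+b_2\nu_2$, where
$$b_1=\Big(\frac L{1-w+\lambda w}\Big)^2,\qquad b_2=\frac{2L\psi}{1-w}+w\psi^2 .$$
By Lemma \ref{shape}, both $b_i$ are nonnegative and nondecreasing, and $b_2(w_0)>0$. So $Vb_i\ge b_i(w_0)V$ on $(0,1)$. It follows that $\int VP^2d\phi\ge\sum_ib_i(w_0)\int V\nu_i\,d\phi>0$.
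\end{proof}

\subsection{Conclusion of the proof}

We use Moser's small twist theorem \cite{M}; see also \cite[\S\S32--34]{SM}. Let $a$ be analytic on $[1,2]$ with nonvanishing derivative, and let $0<\eta\le1$. Consider an analytic map
\begin{equation}\label{twist}
(\vartheta,J)\mapsto\big(\vartheta+\vartheta_0+\eta\,a(J)+\eta f_1(\vartheta,J),\ J+\eta f_2(\vartheta,J)\big)
\end{equation}
of the annulus $1\le J\le2$, such that every closed curve going around the annulus meets its image. If $f_1,f_2$ are smaller, in a suitable $C^l$-norm, than a constant independent of $\eta$, then the map has an invariant curve going around the annulus.

Suppose that $\Pi_E$ has the form \eqref{twist} on a family of annuli which surround the origin and shrink to it, with $f_1,f_2\to0$ in $C^l$. Then the mode is orbitally stable. Indeed, fix a small annulus of the family. For all $\tilde E$ close to $E$, the map $\Pi_{\tilde E}$ satisfies the smallness condition on that annulus. It has the intersection property because it preserves area and fixes the origin. So it has an invariant curve there, whose interior is invariant. A solution starting close enough to the mode has such an energy $\tilde E$ and meets the section inside the curve. Hence $(z,p)$ stays small, and $e$ stays close to $E$, for all time.

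\medskip\noindent{\bf The case $E<E_*$.} We first exclude resonances of low order. Let $u=x_1e^{i\phi/2}+x_2e^{-3i\phi/2}\not\equiv0$, so that $u(s+2K)=iu(s)$. Since $D\le1$ and $q=\frac73+\frac{13}3\kappa+9\kappa\cos2\phi>0$,
\begin{align*}
\frac1\pi\int_0^{2K}\big(q|u|^2-|u'|^2\big)ds&\ge\frac1\pi\int_0^\pi\big(q|u|^2-|u_\phi|^2\big)d\phi\\
&=\Big(\frac{25}{12}+\frac{13}3\kappa\Big)|x_1|^2+\Big(\frac1{12}+\frac{13}3\kappa\Big)|x_2|^2+9\kappa\,{\rm Re}(x_1\bar x_2).
\end{align*}
This form is positive definite, as its determinant exceeds $9\kappa-2\kappa^2$. By the min-max principle, the second eigenvalue of \eqref{lame} under the condition $u(s+2K)=iu(s)$ is less than $\frac73$. That eigenvalue is the zero of $\Delta$ in the second stability interval. This interval contains $\frac73$, and $\Delta$ increases on it. Hence $0<\Delta<2$, and the eigenvalues of $M$ are not roots of unity of order at most $4$.

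Choose linear symplectic coordinates in which $M$ is a rotation. The map \eqref{map} has no quadratic terms. Its first Birkhoff coefficient is therefore a nonzero multiple of the mean of $G$ over a circle centered at the origin. One such circle consists of the initial data of the solutions $z={\rm Re}(e^{i\alpha}\zeta)$, $0\le\alpha<2\pi$.

We average the inequality of Lemma \ref{quartic} over $\alpha$. The boundary terms cancel, because a shift by $2K$ only translates $\alpha$. The mean of $z^4$ is $\frac38P^2$. By Lemma \ref{sign}, the mean of $G$ is negative, so the Birkhoff coefficient is not zero. On annuli of radius of order $\sqrt\eta$, the Birkhoff normal form is then \eqref{twist}, with $a$ linear and nonconstant and $f_1,f_2=O(\eta)$. This proves stability.

\medskip\noindent{\bf The case $E=E_*$.} The fixed point is now parabolic, and we follow the approach of Sim\'o \cite{S} and Aharonov-Elias \cite{AE}. Let $u_1$ solve \eqref{lame} with $u_1(0)=1$ and $u_1'(0)=0$. Since $\mu_1<\rho<\mu_4$, Sturm theory gives $u_1(K)<0$ and $u_1'(K)<0$. As $q$ is even, $u_1'(2K)=2u_1(K)u_1'(K)>0$. The odd solution is $2K$-periodic, so
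$$M(z,p)=(z,p+C_1z)\qquad\mbox{with }C_1>0 .$$
Lemmas \ref{quartic}--\ref{sign}, applied to this periodic solution, give $G(0,p)=-\frac14C_2p^4$ with $C_2>0$. Put $z=\eta^2X$ and $p=\eta Y$. Then \eqref{map} becomes
$$(X,Y)\mapsto\big(X-\eta C_2Y^3,\ Y+\eta C_1X\big)+O(\eta^2),$$
uniformly with all derivatives on compact sets. Up to $O(\eta^2)$, this is the time $\eta$ map of the system $\dot X=-C_2Y^3$, $\dot Y=C_1X$. Its orbits are the closed curves $\frac12C_1X^2+\frac14C_2Y^4=J$, and their period is proportional to $J^{-1/4}$. In terms of $J$ and of the angle variable of this flow we obtain \eqref{twist}, with $a(J)$ proportional to $J^{1/4}$ and $f_1,f_2=O(\eta)$. This proves stability.

\medskip\noindent{\bf The case $E>E_*$.} Here $\Delta>2$, so the origin is a hyperbolic fixed point of $\Pi_E$. Fix a point other than the origin on its local unstable manifold. Its backward iterates tend to the origin. They give initial data, arbitrarily close to the mode, whose solutions all pass through the chosen point. This proves instability and the last statement of the theorem.\hfill$\Box$

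\section{Proof of Theorem \ref{t3}}\label{s3}

The equation for $\xi_1$ is that of Theorem \ref{t1}. The equation for $\xi_2$ has $N=12$ and $\rho=\frac{10}3\in(1,4)$. It is stable at all energies, by Lemma \ref{poly} and (a). This proves the first statement.

Linearizing the equation for $y_2$ around the mode gives the uncoupled equation $\ddot u+(18+3\bar y^2)u=0$. This is \eqref{lame} with $\rho=6$ and $N=4$. For $E=\frac92$ we have $\kappa=\frac14$ and $q=3+w=4D^2$. Define
$$L_\pm u=u_{\phi\phi}\pm\frac{D_\phi}Du_\phi+4u .$$
The equation becomes $L_+u=0$, and $u'=Du_\phi$ solves $L_-u'=0$. Using $(D^2)_\phi=-\kappa\sin2\phi$, one checks that the functions $u_\pm=D^{\mp1/3}\sin2\phi$ satisfy
$$L_+u_+=\frac49\Big(\frac{D_\phi}D\Big)^2u_+,\qquad L_-u_-=-\frac89\Big(\frac{D_\phi}D\Big)^2u_- .$$
By Sturm comparison with $u_+$, the odd solution of \eqref{lame} vanishes in $(0,K)$. Hence $\mu_3<6$. By comparison with $u_-$, the derivative of the even solution does not vanish in $(0,K]$. Hence $\mu_4>6$.

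By (c) we have $\Delta>2$ at $E=\frac92$, and by continuity at all nearby energies. A periodic orbit with a Floquet multiplier outside the unit circle is orbitally unstable.\hfill$\Box$

\section{Proof of Theorem \ref{t4}}\label{s4}

Let $\rho_j=(j^2+6)/d$, so that $\rho_1<\dots<\rho_m\le\frac59$. Let $\sigma_1<\sigma_2<\sigma_3$ be given by Lemma \ref{cross} for $\rho=\rho_m$. By Lemma \ref{poly}, $\mu_2^{12}$ is strictly decreasing in $\sigma$, starts from $1$, and vanishes at $\sigma=\frac35$. So it equals $\rho_1$ at a unique $\sigma_+\in(0,\frac35)$, which is the positive root of
\begin{equation}\label{plus}
15\sigma^2+6(1+\rho_1)\sigma=(1-\rho_1)(9-\rho_1).
\end{equation}
At $\sigma_+$ we have $\mu_2^{18}<\rho_1<\rho_m$. At $\sigma=\frac35$ we have $\mu_3^{18}>\mu_3^{20}=13-\sqrt{132.48}>\rho_m$. Hence $\sigma_2<\sigma_+<\sigma_3$, and there are five cases.

\begin{itemize}
\item If $\sigma<\sigma_1$, then $\rho_j\le\rho_m<\mu_i^{18}<\mu_i^{12}$ for $i=1,2$. All the equations \eqref{hill} are stable by (a).
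\item If $\sigma_1\le\sigma\le\sigma_2$, the $m$-th equation is unstable by (b).
\item If $\sigma_2<\sigma\le\sigma_+$, then $\mu_2^{20}<\mu_2^{18}<\rho_m$, so $28\eps>(1-\rho_m)(9-\rho_m)$. For $m=2$ this gives $60\eps>8$, while $(1-\rho_1)(9-\rho_1)<6$. For $m\ge3$ it gives $60\eps>15$, because $\rho_m<\frac15$. In both cases $60\eps>(1-\rho_1)(9-\rho_1)$. Thus $\mu_1^{12}<\rho_1\le\mu_2^{12}$, and the first equation is unstable by (b).
\item If $\sigma_+<\sigma<\sigma_3$, then $\mu_2^{12}<\rho_j<\mu_3^{12}$ for $j<m$, and $\max\{\mu_1^{18},\mu_2^{18}\}<\rho_m<\mu_3^{18}$. All the equations are stable by (a).
\item If $\sigma\ge\sigma_3$, the $m$-th equation is unstable by (c).
\end{itemize}

Let $A_1,A_2,A_3$ be the amplitudes corresponding to $\sigma_1,\sigma_+,\sigma_3$. Solving \eqref{plus} gives the formulas for $A_2$ and $E_2$. For $m=2$ we have $\rho_m=\frac59$ and $E=216\eps$. By Lemma \ref{series}, $F_{5/9}(E/216)$ can vanish only at $E_1$ and $E_3$. By the Appendix, it changes sign in $(8.25,8.27)$ and in $(486,500)$. This completes the proof.\hfill$\Box$

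\section{Appendix}

{\bf Proof of Lemma \ref{poly}.} Let $\mathcal Lu=u''+N\kappa wu$, so that the eigenvalue equation is $\mathcal Lu+\delta\mu u=0$. For each $v$ below, $\mathcal L$ maps the span of $v$ and $wv$ into itself.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$N$ & $v$ & $\mathcal Lv/v$ & $\mathcal L(wv)/v$ & characteristic equation\\ \hline
12 & $\cn$ & $-\delta+10\kappa w$ & $6(1-\kappa)-9\delta w$ & $(\mu-1)(\mu-9)=60\eps$\\
12 & $\sn$ & $\kappa-1+10\kappa w$ & $2(1-\kappa)+(13\kappa-9)w$ & $(\mu-1-\sigma)(\mu-9-5\sigma)=20\eps$\\
12 & $\dn$ & $\kappa+10\kappa w$ & $2(1-\kappa)+(13\kappa-4)w$ & $(\mu+\sigma)(\mu-4+5\sigma)=20\eps$\\
20 & $\sn\dn$ & $-\delta+14\kappa w$ & $2(1-\kappa)-9\delta w$ & $(\mu-1)(\mu-9)=28\eps$\\
20 & $\sn\cn$ & $5\kappa-4+14\kappa w$ & $6(1-\kappa)+(25\kappa-16)w$ & $(\mu-4-3\sigma)(\mu-16-7\sigma)=84\eps$\\ \hline
\end{tabular}
\end{center}
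The resulting eigenfunctions have at most one zero in $(0,K)$. So the two roots in each row are the first two eigenvalues for the boundary conditions satisfied by $v$. This gives the four formulas with square roots, and also
$$\mu_4^{12}=2-3\sigma+\sqrt{4+12\sigma+24\sigma^2}>4 .$$
For $N=12$, differentiating \eqref{w} gives $\mathcal Lw'=-4\delta w'$. Since $w'=-2\sn\cn\dn$, we get $\mu_3^{12}=4$.

For $N=20$ we have
$$\mathcal L1=20\kappa w,\qquad\mathcal Lw=2(1-\kappa)-4\delta w+14\kappa w^2,\qquad\mathcal Lw^2=12(1-\kappa)w-16\delta w^2 .$$
So the first three Neumann eigenvalues are the roots of $\mu(\mu-4)(\mu-16)-16\eps(13\mu-40)$. This cubic is positive at $\frac{40}{13}$ and negative at $4$. Its middle root $\mu_4^{20}$ therefore lies between these two numbers. The last assertions of the lemma follow from the formulas and the monotonicity in $N$.\hfill$\Box$

\medskip\noindent{\bf The signs of $F_\rho$.} For $n=7,6,5,4$, the triples $(\alpha_n,\beta_n,\gamma_n)$ are
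$$\big(1224,\,16(64-\rho),\,570\big),\quad\big(840,\,14(49-\rho),\,312\big),\quad\big(546,\,12(36-\rho),\,132\big),\quad\big(330,\,10(25-\rho),\,18\big).$$
Start from $0<\tau_8<1$, apply \eqref{cf} four times, and insert the result in \eqref{F}. This yields the following bounds.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\rho$ & $\eps$ & $\tau_4$ & $r$ & $F_\rho(\eps)$\\ \hline
$7/3$ & $4.93/6$ & $>0.0613$ & $<0.3548$ & $>0.005$\\
$7/3$ & $4.94/6$ & $<0.06214$ & $>0.3543$ & $<-0.004$\\
$5/9$ & $8.25/216$ & $\in(0.07,0.074)$ & $\in(0.338,0.339)$ & $<-0.001$\\
$5/9$ & $8.27/216$ & $\in(0.07,0.074)$ & $\in(0.338,0.339)$ & $>0.001$\\
$5/9$ & $486/216$ & $>0.0454$ & $<0.296$ & $>0.5$\\
$5/9$ & $500/216$ & $<0.0493$ & $>0.291$ & $<-0.3$\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}\small
\bibitem{AE} D. Aharonov, U. Elias, \emph{Parabolic fixed points, invariant curves and action-angle variables}, Ergodic Theory Dynam. Systems 10 (1990), 231--245.
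\bibitem{BG} E. Berchio, F. Gazzola, \emph{A qualitative explanation of the origin of torsional instability in suspension bridges}, Nonlinear Anal. 121 (2015), 54--72; arXiv:1404.7351.
\bibitem{CW} T. Cazenave, F.B. Weissler, \emph{Unstable simple modes of the nonlinear string}, Quart. Appl. Math. 54 (1996), 287--305.
\bibitem{GG} C. Gasparetto, F. Gazzola, \emph{Resonance tongues for the Hill equation with Duffing coefficients and instabilities in a nonlinear beam equation}, arXiv:1703.06362.
\bibitem{GhGo} M. Ghisi, M. Gobbino, \emph{Stability of simple modes of the Kirchhoff equation}, Nonlinearity 14 (2001), 1197--1220.
\bibitem{I} E.L. Ince, \emph{Further investigations into the periodic Lam\'e functions}, Proc. Roy. Soc. Edinburgh 60 (1940), 83--99.
\bibitem{MW} W. Magnus, S. Winkler, \emph{Hill's Equation}, Interscience, 1966.
\bibitem{MP1} C. Marchionna, S. Panizzi, \emph{An instability result in the theory of suspension bridges}, Nonlinear Anal. 140 (2016), 12--28.
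\bibitem{MP2} C. Marchionna, S. Panizzi, \emph{On the instability tongues of the Hill equation coupled with a conservative nonlinear oscillator}, arXiv:1905.13632.
\bibitem{MP3} C. Marchionna, S. Panizzi, \emph{Transfer of energy from flexural to torsional modes for the fish-bone suspension bridge model}, Milan J. Math. (2023); arXiv:2205.12884.
\bibitem{M} J. Moser, \emph{On invariant curves of area-preserving mappings of an annulus}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962), 1--20.
\bibitem{O} R. Ortega, \emph{The stability of the equilibrium of a nonlinear Hill's equation}, SIAM J. Math. Anal. 25 (1994), 1393--1401.
\bibitem{SM} C.L. Siegel, J. Moser, \emph{Lectures on Celestial Mechanics}, Springer, 1971.
\bibitem{S} C. Sim\'o, \emph{Stability of degenerate fixed points of analytic area preserving mappings}, Ast\'erisque 98--99 (1982), 184--194.
\bibitem{WW} E.T. Whittaker, G.N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.
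\end{thebibliography}

\end{document}
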